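# A short proof of Hariya's anticipative Girsanov formula from the ordinary Girsanov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hariya proved a change-of-measure formula for a class of anticipative transformations of Brownian motion built from the functional $A_s=\int_0^s e^{2B_r}\,dr$. His proof rests on the Matsumoto–Yor theorem on the conditional law of $B_t$ given the process $e^{-B}A$. We prove the formula, under the same hypotheses, from Itô's formula and Girsanov's theorem for a bounded adapted drift. We apply Girsanov's theorem to $B-\log(1+cA)$ and integrate over the constant $c$. The Matsumoto–Yor conditional law comes out as a corollary.

## 1. The theorem

Fix $t>0$. Let $W=C([0,t];\mathbb R)$, with its Borel $\sigma$-field, and let $B$ be a standard Brownian motion on $[0,t]$. For $\phi\in W$, $z\in\mathbb R$ and $0\le s\le t$, put

$$
A_s(\phi)=\int_0^s e^{2\phi_r}\,dr,\qquad Z_s(\phi)=e^{-\phi_s}A_s(\phi),
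$$

$$
\mathbb T_z(\phi)_s=\phi_s-\log\Big\{1+\frac{A_s(\phi)}{A_t(\phi)}(e^z-1)\Big\}.
$$

We write $A_s$ and $Z_s$ for $A_s(B)$ and $Z_s(B)$. For $x\in\mathbb R$ we abbreviate

$$
\phi^x:=\mathbb T_{\phi_t-x}(\phi).
$$

**Theorem** (Hariya [H3, Theorem 1.1]). *Let $h:W\to\mathbb R$ be measurable. Suppose that for every $\phi\in W$ the function $h_\phi(x):=h(\phi^x)$, $x\in\mathbb R$, is of class $C^1$ and strictly monotone. Then, for every nonnegative measurable $F$ on $W\times W$,*

$$
\mathbb E\Big[F\big(B^{h(B)},B\big)\exp\Big\{\frac{\cosh B_t-\cosh h(B)}{Z_t}\Big\}\,|h_B'(B_t)|\Big]
=\mathbb E\Big[F\big(B,B^{h_B^{-1}(B_t)}\big);\ B_t\in h_B(\mathbb R)\Big].
\tag{1}
$$

### Previous work

To my knowledge, the proof in [H3] is the only one in this generality. Its probabilistic content is imported from Matsumoto and Yor [MY1, Proposition 1.7]:

> **(MY)** Given $(Z_s)_{s\le t}$, the variable $B_t$ has a density proportional to $\exp(-\cosh x/Z_t)$.

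Hariya reconstructs a path $\phi$ from $Z(\phi)$ and $\phi_t$. He combines this with (MY) to disintegrate Wiener measure, and then makes a one-dimensional substitution.

The difficulty of that proof lies in (MY), which is part of the exponential analogue of Pitman's $2M-X$ theorem. It is obtained by a time-inversion approach in [MY1], and from an identity in law partly due to Dufresne in [MY2]. Bougerol [Bo] derives it from Brownian motion on hyperbolic spaces whose dimension tends to infinity.

Several special cases of (1) have their own proofs.

- The cases $h(\phi)=\phi_t-z$ and $h(\phi)=-\phi_t$ are proved in [H1] and [H2], again from (MY).
- Two other cases are due to Donati-Martin, Matsumoto and Yor [DMY]. They derive them from the Matsumoto–Yor theory and relate them to the Ramer–Kusuoka and Buckdahn–Föllmer formulas.
- For constant $z$, the map $\mathbb T_z$ composes $A/A_t$ with a Möbius map. Composition with a fixed diffeomorphism, a subject going back to Shavgulidze, is treated in [BLW, Appendix B] using anticipative stochastic calculus.

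### What is new

The contribution is a simpler proof. For nonnegative measurable $f$ on $W$, define

$$
Kf(\phi)=\int_{\mathbb R}f(\phi^x)\,e^{-\cosh x/Z_t(\phi)}\,dx .
\tag{2}
$$

For fixed $x$, the path $B^x$ is anticipative. However, the family $\{B^x\}_{x\in\mathbb R}$ is also swept out by the *adapted* paths $B-\log(1+cA)$ as the constant $c$ varies. Since (2) integrates over the whole family, we may use $c$ as the variable of integration. The ordinary Girsanov theorem, applied for each $c$, then shows that $K$ is symmetric with respect to Wiener measure. This symmetry gives (1).

The proof does not use (MY), the law or Markov property of $Z$, the reconstruction of a path from $Z$, conditioning, Bessel functions or Malliavin calculus. Its only stochastic inputs are one application of Itô's formula and the following textbook result [KS, §3.5].

> **Girsanov's theorem for bounded drift.** Let $u$ be bounded and progressively measurable. Put $Y_s=B_s-\int_0^s u_r\,dr$ and $M=\exp\big(\int_0^t u_s\,dB_s-\frac12\int_0^t u_s^2\,ds\big)$. Then $\mathbb E[M\,\Phi(Y)]=\mathbb E[\Phi(B)]$ for every nonnegative measurable $\Phi$ on $W$.

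Some ingredients are known, although all are proved below. The maps $S_c$ of Step 1 come from [DMY], and their algebra appears there and in [H1]. The Lemma of Step 2 is a form of the zero-drift case of [DMY, Theorem 1.5]. The substitution in Step 4 is Hariya's. In [H3, Example 4.2] the adapted identity is deduced from (1) as a special case. The point of this note is that this special case has a direct proof and yields the whole theorem after one integration.

## 2. Proof

### Step 1. An adapted parametrization

For $c\in\mathbb R$ let $D_c=\{\phi\in W:1+cA_t(\phi)>0\}$. If $\phi\in D_c$, then $1+cA_s(\phi)>0$ for all $s\le t$, and we define

$$
(S_c\phi)_s=\phi_s-\log\big(1+cA_s(\phi)\big).
$$

We have

$$
A_s(S_c\phi)=\frac{A_s(\phi)}{1+cA_s(\phi)},
\tag{3}
$$

because both sides vanish at $s=0$ and have derivative $e^{2\phi_s}/(1+cA_s(\phi))^2$. It follows that $Z_s(S_c\phi)=Z_s(\phi)$, and that for $b\in\mathbb R$,

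$$
1+bA_s(S_c\phi)=\frac{1+(b+c)A_s(\phi)}{1+cA_s(\phi)}.
$$

Thus $S_bS_c\phi=S_{b+c}\phi$ whenever the left side is defined. In particular, $S_c$ maps $D_c$ onto $D_{-c}$, with inverse $S_{-c}$.

Fix $\phi$. The map $c\mapsto x=\phi_t-\log(1+cA_t(\phi))$ is a bijection from $\{c:\phi\in D_c\}$ onto $\mathbb R$. Under this bijection $S_c\phi=\phi^x$, by the definition of $\mathbb T_z$. So $\phi^x$ is the unique path of the form $S_c\phi$ that ends at $x$. Hence

$$
(\phi^x)_t=x,\qquad (\phi^x)^y=\phi^y,\qquad Z_s(\phi^x)=Z_s(\phi).
\tag{4}
$$

By (3), $|dx/dc|=A_t(S_c\phi)$. Therefore (2) can be written as

$$
Kf(\phi)=\int_{\{c\,:\,\phi\in D_c\}}(f\rho)(S_c\phi)\,dc,
\qquad\text{where }\ \rho(\phi):=A_t(\phi)\,e^{-\cosh\phi_t/Z_t(\phi)} .
\tag{5}
$$

### Step 2. Girsanov's theorem for fixed $c$

**Lemma.** *For $c\in\mathbb R$ and nonnegative measurable $f,g$ on $W$,*

$$
\mathbb E\big[g(B)\,(f\rho)(S_cB);\ B\in D_c\big]
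=\mathbb E\big[f(B)\,(g\rho)(S_{-c}B);\ B\in D_{-c}\big].
\tag{6}
$$

*Proof.* We stop the drift before it becomes large. For $0<\varepsilon<1$ put

$$
v^c_s(\phi)=e^{-2\phi_s}\big(1+cA_s(\phi)\big),\qquad
D_c^\varepsilon=\Big\{\phi:\min_{s\le t}v_s^c(\phi)>\varepsilon\Big\}.
$$

Then $D_c^\varepsilon\uparrow D_c$ as $\varepsilon\downarrow0$. The process $v^c(B)$ starts at $1$. Let $\tau$ be the first time it hits $\varepsilon$, or $\tau=t$ if it never does. On $[0,\tau]$ the process

$$
u_s=\frac{c}{v^c_s(B)}=\frac{c\,e^{2B_s}}{1+cA_s}=\frac{d}{ds}\log(1+cA_s)
$$

is bounded by $|c|/\varepsilon$ in absolute value. Set $u_s=0$ for $s>\tau$, and let $Y$ and $M$ be as in Girsanov's theorem.

On $[0,\tau]$ we have $Y=B-\log(1+cA)$. Applying (3) on that interval gives $1-cA_s(Y)=1/(1+cA_s)$, and so

$$
v^{-c}_s(Y)=v^c_s(B)\qquad(s\le\tau).
$$

Either both processes equal $\varepsilon$ at time $\tau$, or $\tau=t$ and both stay above $\varepsilon$ throughout. Hence

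$$
\{B\in D_c^\varepsilon\}=\{Y\in D_{-c}^\varepsilon\}.
$$

On this event $\tau=t$, $Y=S_cB$ and $B=S_{-c}Y$.

We now compute $M$ on this event. On $[0,\tau]$, Itô's formula gives $du=2u\,dB+(2u-u^2)\,ds$, that is,

$$
u\,dB-\tfrac12u^2\,ds=\tfrac12\,du-u\,ds .
$$

Writing $a=1+cA_t$, we get $M=a^{-1}e^{(u_t-c)/2}$. On the other hand, $A_t(Y)=A_t/a$, $Z_t(Y)=Z_t$, and

$$
\frac{\cosh B_t-\cosh Y_t}{Z_t}
=\frac{e^{2B_t}(1-a^{-1})+1-a}{2A_t}
=\frac{u_t-c}{2}.
$$

Thus $M=\rho(Y)/\rho(B)$ on the event. Consequently,

$$
\begin{aligned}
\mathbb E\big[g(B)(f\rho)(S_cB);\ B\in D_c^\varepsilon\big]
&=\mathbb E\big[M\,f(Y)(g\rho)(S_{-c}Y);\ Y\in D_{-c}^\varepsilon\big]\\
&=\mathbb E\big[f(B)(g\rho)(S_{-c}B);\ B\in D_{-c}^\varepsilon\big],
\end{aligned}
$$

where the second equality is Girsanov's theorem. Let $\varepsilon\downarrow0$ and use monotone convergence. ∎

### Step 3. Integration over $c$

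Integrate (6) over $c\in\mathbb R$, replacing $c$ by $-c$ on the right. By Tonelli's theorem and (5),

$$
\mathbb E\big[g(B)\,Kf(B)\big]=\mathbb E\big[f(B)\,Kg(B)\big].
\tag{7}
$$

As in mass-transport arguments, we test this symmetry against a function of total mass one. Take

$$
g(\phi)=\mathbf 1_{[0,1]}(\phi_t)\,e^{\cosh\phi_t/Z_t(\phi)}.
$$

By (2) and (4), $Kg\equiv1$. So (7) reads $\mathbb E[f(B)]=\mathbb E[g(B)\,Kf(B)]$. In particular, for nonnegative measurable $f_1,f_2$,

$$
Kf_1=Kf_2\quad\Longrightarrow\quad\mathbb E[f_1(B)]=\mathbb E[f_2(B)].
\tag{8}
$$

### Step 4. A substitution on the real line

The two sides of (1) are $\mathbb E[L(B)]$ and $\mathbb E[R(B)]$, where

$$
L(\phi)=F\big(\phi^{h(\phi)},\phi\big)\exp\Big\{\frac{\cosh\phi_t-\cosh h(\phi)}{Z_t(\phi)}\Big\}\,|h_\phi'(\phi_t)|,
$$

and $R(\phi)=F\big(\phi,\phi^{h_\phi^{-1}(\phi_t)}\big)$ if $\phi_t\in h_\phi(\mathbb R)$, with $R(\phi)=0$ otherwise.

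Fix $\phi$, and write $k=h_\phi$ and $\zeta=Z_t(\phi)$. We have $h(\phi^x)=k(x)$ by definition, and $h_{\phi^x}=k$ for every $x$ by (4). Using (4) and substituting $y=k(x)$, we obtain

$$
\begin{aligned}
KL(\phi)&=\int_{\mathbb R}F\big(\phi^{k(x)},\phi^x\big)\,e^{-\cosh k(x)/\zeta}\,|k'(x)|\,dx\\
&=\int_{k(\mathbb R)}F\big(\phi^y,\phi^{k^{-1}(y)}\big)\,e^{-\cosh y/\zeta}\,dy
=KR(\phi).
\end{aligned}
$$

By (8), $\mathbb E[L(B)]=\mathbb E[R(B)]$. This is (1). ∎

### Routine points

All functions to which we applied Tonelli's theorem or monotone convergence are nonnegative, so no integrability assumption is needed.

The substitution in Step 4 allows $k'$ to vanish and $k(\mathbb R)$ to be a proper subinterval of $\mathbb R$. Indeed, the image of $|k'(x)|\,dx$ under $k$ agrees with Lebesgue measure on compact subintervals of $k(\mathbb R)$, by the fundamental theorem of calculus.

The map $(\phi,x)\mapsto\phi^x$ is continuous, so $h_\phi(x)$ is jointly measurable. So is $h'_\phi(x)$, as a limit of difference quotients. Hence $L$ is measurable. For $p<q$, the value $h_\phi^{-1}(\phi_t)$ exists and lies in $(p,q)$ exactly when $(h_\phi(p)-\phi_t)(h_\phi(q)-\phi_t)<0$. Hence $R$ is measurable.

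## 3. The Matsumoto–Yor law as a corollary

The result that the earlier proof takes as its input follows at once from (8).

**Corollary** ([MY1, Proposition 1.7], zero drift). *For bounded measurable $\psi:\mathbb R\to[0,\infty)$, almost surely*

$$
\mathbb E\big[\psi(B_t)\mid Z_s,\ s\le t\big]=\bar\psi(Z_t),
\qquad\text{where }\ 
\bar\psi(\zeta)=\frac{\int_{\mathbb R}\psi(x)\,e^{-\cosh x/\zeta}\,dx}{\int_{\mathbb R}e^{-\cosh x/\zeta}\,dx}.
$$

*Proof.* Let $G$ be bounded, nonnegative and measurable on $W$. By (4), the functions $\psi(\phi_t)\,G(Z(\phi))$ and $\bar\psi(Z_t(\phi))\,G(Z(\phi))$ have the same image under $K$. By (8), they have the same expectation under Wiener measure. ∎
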